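\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An elementary proof of the Schur convexity of sections of $B_p^n(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(0,2]$, let $X=(\R^m,\|\cdot\|_X)$ be isometric to a subspace of $L_p$, and let $B_p^n(X)$ be the unit ball of the $\ell_p$ sum of $n$ copies of $X$. Eskenazis proved that the volume
$$\Big|B_p^n(X)\cap\Big\{(x_1,\ldots,x_n):\ \sum_{i=1}^n\theta_ix_i=0\Big\}\Big|,\qquad \theta\in S^{n-1},$$
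is Schur convex in $(\theta_1^2,\ldots,\theta_n^2)$. We give a short proof based on one determinant identity and the limit $(1-t/N)^N\to e^{-t}$. It requires no Fourier analysis, no theory of completely monotonic functions, and no special position or discretization of $X$. The accompanying inequalities for Laplace transforms and mean widths follow as well, for every position of the unit ball of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m,n\in\N$ and $p\in(0,\infty)$, and let $X=(\R^m,\|\cdot\|_X)$ be a quasi-normed space. We write $B_p^n(X)$ for the unit ball of the quasi-norm
\begin{equation}
\|x\|_{\ell_p^n(X)}\eqdef\Big(\sum_{i=1}^n\|x_i\|_X^p\Big)^{1/p},\qquad x=(x_1,\ldots,x_n)\in(\R^m)^n.
\end{equation}
Each unit vector $\theta\in\R^n$ determines a \emph{block hyperplane}
\begin{equation}
H_\theta\eqdef\Big\{x\in(\R^m)^n:\ \sum_{i=1}^n\theta_ix_i=0\Big\},
\end{equation}
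which has codimension $m$. This note concerns the way in which the volume $|B_p^n(X)\cap H_\theta|$, computed inside $H_\theta$, depends on $\theta$ when $p\leq2$.

The first results dealt with Euclidean $X$. In that case the coordinate directions give the largest sections, as shown by Meyer and Pajor \cite{MP88} for $p\in[1,2]$ and by Caetano \cite{Cae92} and Barthe \cite{Bar01} for $p<1$. The main diagonal gives the smallest ones. For $X=\R$ this is due to Meyer and Pajor when $p=1$ and to Koldobsky \cite{Kol98} when $p\in(0,2]$, and for $X=\ell_2^2$ it is due to Koldobsky and Zymonopoulou \cite{KZ03}. Eskenazis, Nayar and Tkocz \cite{ENT18} later treated $X=\R$ by means of Gaussian mixtures. The range $p>2$ behaves differently; see \cite{Bal86}, \cite{BE26} and the survey \cite{NT23}.

Eskenazis \cite{Esk21} extended the above results for $p\leq 2$ to all finite dimensional subspaces of $L_p=L_p[0,1]$, in the form of a monotonicity statement. For $\alpha,\beta\in\R^n$, write $\alpha\preceq\beta$ if the two vectors have the same sum and, for each $k$, the $k$ largest coordinates of $\alpha$ add up to at most as much as the $k$ largest coordinates of $\beta$. We shall use the standard equivalent form of this definition (see \cite{Rad52} or \cite[Chapter~2]{MOA11}):
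\begin{equation}\label{eq:rado}
\alpha\preceq\beta\quad\Longleftrightarrow\quad\alpha\in\mathrm{conv}\big\{(\beta_{\sigma(1)},\ldots,\beta_{\sigma(n)}):\ \sigma\in S_n\big\}.
\end{equation}
We abbreviate $(\theta_1^2,\ldots,\theta_n^2)$ to $\theta^2$.

\begin{theorem}[Eskenazis]\label{thm:main}
Let $m,n\in\N$ and $p\in(0,2]$, and suppose that the quasi-normed space $X=(\R^m,\|\cdot\|_X)$ is isometric to a subspace of $L_p$. Then all $\theta,\phi\in S^{n-1}$ satisfy
\begin{equation}\label{eq:main}
\theta^2\preceq\phi^2\quad\Longrightarrow\quad\big|B_p^n(X)\cap H_\theta\big|\leq\big|B_p^n(X)\cap H_\phi\big|.
\end{equation}
Consequently, if $H_{\mathrm{diag}}=\{x:\ x_1+\cdots+x_n=0\}$, then for all $\theta\in S^{n-1}$,
\begin{equation}\label{eq:extremal}
\big|B_p^n(X)\cap H_{\mathrm{diag}}\big|\leq\big|B_p^n(X)\cap H_\theta\big|\leq\big|B_p^{n-1}(X)\big|.
\end{equation}
\end{theorem}

We know of two proofs of Theorem \ref{thm:main}. The original one \cite{Esk21} first puts $X$ in Lewis' position \cite{Lew78,SZ01} and approximates the resulting isotropic measure by discrete ones \cite{Bar04}. It then applies Bernstein's theorem to each atom, and recovers the section as a limit of thin slabs. Malliaris \cite{Mal25} gave a quicker proof by extending the Fourier method of \cite{MP88} and \cite{Kol98}, which also gives log-convexity in $\theta^2$. With $f=e^{-\|\cdot\|_X^p}$, he uses the coarea formula and Fourier inversion to write the volume as a multiple of $\int_{\R^m}\prod_i\widehat f(\theta_i\xi)\diff\xi$. One must then show that $\widehat f$ is positive and integrable and that $t\mapsto\widehat f(\sqrt t\,\xi)$ is log-convex for every $\xi$. For $X=\R$ and $p\in[1,2]$ there is also a recent approach of Fafe \cite{Faf26} through the convex order.

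The proof below needs none of these tools. Its point is that an exact representation of $f$ as a mixture of Gaussian functions is unnecessary. A bounded pointwise limit of mixtures suffices, and such a limit can be written down directly from the embedding of $X$ into $L_p$ (Lemma \ref{lem:limit}). What remains is to integrate a single Gaussian function over $H_\theta$, which is linear algebra (Lemma \ref{lem:gauss}). Apart from \eqref{eq:rado}, we use only the Gaussian integral, H\"older's inequality and the basic theorems of integration.

Several of the ideas are borrowed. The use of Gaussian mixtures in this problem comes from \cite{ENT18} and \cite{Esk21}, and the passage from Laplace transforms to volumes goes back to Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN05}. The determinant in Lemma \ref{lem:gauss} appears, with a different derivation, in \cite{Esk21}; see also \cite{NT20}. Lemma \ref{lem:limit} is a finite version of LePage's series for stable laws \cite{LeP80,LWZ81}, in the conditionally Gaussian form used by Marcus and Pisier \cite{MPi84}. Our contribution is to observe that this elementary construction does the work of Lewis' theorem, Bernstein's theorem and the discretization all at once, with no recourse to the Fourier transform.

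Section \ref{sec:proof} contains the proof, and Section \ref{sec:remarks} two remarks on it.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The case $n=1$ is trivial, so let $n\geq2$. Put $d=m(n-1)=\dim H_\theta$ and write $\|\cdot\|$ for $\|\cdot\|_{\ell_p^n(X)}$. Let $G_\theta=(G_{\theta,1},\ldots,G_{\theta,n})\in(\R^m)^n$ be a standard Gaussian vector in $H_\theta$.

We call a function on $S^{n-1}$ \emph{log-convex in $\theta^2$} if it has the form $h(\theta^2)$, where $h$ is a nonnegative function on the simplex $\{\alpha\in[0,1]^n:\sum_i\alpha_i=1\}$ such that
$$h\big((1-t)\alpha+t\beta\big)\leq h(\alpha)^{1-t}h(\beta)^t$$
for all $\alpha,\beta$ in the simplex and all $t\in(0,1)$. This property passes to pointwise limits. By H\"older's inequality, it also passes to integrals with respect to a positive measure.

We shall deduce Theorem \ref{thm:main} from the next statement. Its inequality \eqref{eq:laplace} was obtained in \cite{Esk21} under the additional assumption that the unit ball of $X$ is in Lewis' position.

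\begin{theorem}\label{thm:laplace}
Let $p$ and $X$ be as in Theorem \ref{thm:main} and let $\lambda>0$. Then $\E e^{-\lambda\|G_\theta\|^p}$ is log-convex in $\theta^2$, and all $\theta,\phi\in S^{n-1}$ satisfy
\begin{equation}\label{eq:laplace}
\theta^2\preceq\phi^2\quad\Longrightarrow\quad\E e^{-\lambda\|G_\theta\|^p}\leq\E e^{-\lambda\|G_\phi\|^p}.
\end{equation}
\end{theorem}

The mean width inequality of \cite{Esk21} therefore also holds in every position. It is not needed for Theorem \ref{thm:main}.

\begin{corollary}\label{cor:width}
Let $p\in[1,2]$ and $\frac1p+\frac1q=1$, and let $X$ be as in Theorem \ref{thm:main}. If $\theta,\phi\in S^{n-1}$ and $\theta^2\preceq\phi^2$, then
$$w\big(\mathrm{Proj}_{H_\theta}B_q^n(X^\ast)\big)\geq w\big(\mathrm{Proj}_{H_\phi}B_q^n(X^\ast)\big),$$
where $w$ denotes mean width within the respective subspace.
\end{corollary}

\begin{proof}[Theorem \ref{thm:laplace} implies Theorem \ref{thm:main}]
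By a change of scale and monotone convergence,
\begin{equation}\label{eq:scale}
(2\pi)^{d/2}\lambda^{d/p}\,\E e^{-\lambda\|G_\theta\|^p}
=\int_{H_\theta}e^{-\|x\|^p-\frac12\lambda^{-2/p}\|x\|_2^2}\diff x
\ \xrightarrow[\lambda\to\infty]{}\ \int_{H_\theta}e^{-\|x\|^p}\diff x.
\end{equation}
The limit equals
$$\int_0^\infty e^{-t}\,\big|\{x\in H_\theta:\ \|x\|^p\leq t\}\big|\diff t=\Gamma\Big(1+\frac dp\Big)\big|B_p^n(X)\cap H_\theta\big|.$$
Hence \eqref{eq:laplace} gives \eqref{eq:main}, and the volume is moreover log-convex in $\theta^2$. Since $(\frac1n,\ldots,\frac1n)\preceq\theta^2\preceq(1,0,\ldots,0)$ and $B_p^n(X)\cap H_{(1,0,\ldots,0)}=\{0\}\times B_p^{n-1}(X)$, we get \eqref{eq:extremal}.
\end{proof}

\begin{proof}[Theorem \ref{thm:laplace} implies Corollary \ref{cor:width}]
For $r\geq0$ and $p>1$, scaling gives
$$r=c_p\int_0^\infty\big(1-e^{-\lambda r^p}\big)\lambda^{-1-1/p}\diff\lambda$$
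with a constant $c_p\in(0,\infty)$. For $p=1$ we use instead that $(1-e^{-\lambda r})/\lambda$ increases to $r$ as $\lambda\downarrow0$. In both cases \eqref{eq:laplace} yields $\E\|G_\theta\|\geq\E\|G_\phi\|$. The support function of $\mathrm{Proj}_{H_\theta}B_q^n(X^\ast)$ is the restriction of $\|\cdot\|$ to $H_\theta$. So its mean width is $\E\|G_\theta\|$ times a positive constant depending only on $d$.
\end{proof}

Theorem \ref{thm:laplace} rests on two lemmas. The first reduces it to quadratic forms.

\begin{lemma}\label{lem:limit}
Let $p$ and $X$ be as in Theorem \ref{thm:main} and let $\lambda>0$. There are random nonnegative quadratic forms $Q_1,Q_2,\ldots$ on $\R^m$ such that, for every $y\in\R^m$,
$$\lim_{N\to\infty}\E e^{-Q_N(y)}=e^{-\lambda\|y\|_X^p}.$$
\end{lemma}

\begin{proof}
If $p=2$, take $Q_N=\lambda\|\cdot\|_X^2$. If $p<2$, then $\kappa=\int_0^\infty(1-e^{-s^{-2/p}})\diff s$ is finite, because the integrand is at most $\min\{1,s^{-2/p}\}$. By scaling,
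\begin{equation}\label{eq:power}
\kappa|t|^p=\int_0^\infty\big(1-e^{-s^{-2/p}t^2}\big)\diff s,\qquad t\in\R.
\end{equation}
Let $J:X\to L_p[0,1]$ be a linear isometry, and regard $U=(\lambda/\kappa)^{1/p}(Je_1,\ldots,Je_m)$ as a random vector in $\R^m$ defined on $[0,1]$. Then $\kappa\,\E|\langle y,U\rangle|^p=\lambda\|y\|_X^p$. So \eqref{eq:power} and Tonelli's theorem give
$$b_N(y)\eqdef\int_0^N\E\Big[1-e^{-s^{-2/p}\langle y,U\rangle^2}\Big]\diff s\ \xrightarrow[N\to\infty]{}\ \lambda\|y\|_X^p.$$
Take copies $U_1,\ldots,U_N$ of $U$ and uniform random points $s_1,\ldots,s_N$ of $(0,N)$, all independent, and set
\begin{equation}\label{eq:QN}
Q_N(y)\eqdef\sum_{j=1}^Ns_j^{-2/p}\langle y,U_j\rangle^2.
\end{equation}
By independence, $\E e^{-Q_N(y)}=\big(1-b_N(y)/N\big)^N$, which tends to $e^{-\lambda\|y\|_X^p}$.
\end{proof}

The second lemma settles the case of quadratic forms.

\begin{lemma}\label{lem:gauss}
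If $R_1,\ldots,R_n$ are fixed nonnegative quadratic forms on $\R^m$, then $\E e^{-\sum_iR_i(G_{\theta,i})}$ is log-convex in $\theta^2$.
\end{lemma}

\begin{proof}
Write $\|y\|_2^2+2R_i(y)=\langle A_iy,y\rangle$ with $A_i$ positive definite, and let $A=A_1\oplus\cdots\oplus A_n$. Extend an orthonormal basis of $H_\theta$ to one of $(\R^m)^n$ by appending the $m$ vectors $(\theta_1e_k,\ldots,\theta_ne_k)$, $1\leq k\leq m$. In this basis, let $P$ be the upper left $d\times d$ block of $A$. The lower right $m\times m$ block of $A^{-1}$ is
$$S=\sum_{i=1}^n\theta_i^2A_i^{-1}.$$
Replace the first $d$ columns of $A^{-1}$ by those of the identity matrix and multiply by $A$ on the left. This gives
$$A\begin{pmatrix}I_d&\ast\\0&S\end{pmatrix}=\begin{pmatrix}P&0\\ \ast&I_m\end{pmatrix},$$
so $\det P=\det A\cdot\det S$ (Jacobi's identity). Applying the Gaussian integral formula first on $H_\theta$ and then on $\R^m$, we obtain
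\begin{equation}\label{eq:gauss}
\begin{split}
\E e^{-\sum_iR_i(G_{\theta,i})}&=\frac1{(2\pi)^{d/2}}\int_{H_\theta}e^{-\frac12\langle Ax,x\rangle}\diff x=\frac1{\sqrt{\det P}}=\frac1{\sqrt{\det A\cdot\det S}}\\
&=\frac1{\sqrt{\det A}}\int_{\R^m}\exp\Big(-\pi\sum_{i=1}^n\theta_i^2\langle A_i^{-1}y,y\rangle\Big)\diff y.
\end{split}
\end{equation}
The last integrand is the exponential of a linear function of $\theta^2$, and $\det A$ does not depend on $\theta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Let $Q_N$ be as in Lemma \ref{lem:limit} and let $R_1,\ldots,R_n$ be independent copies of $Q_N$. For $x\in(\R^m)^n$, put
$$F_N(x)\eqdef\E e^{-\sum_iR_i(x_i)}=\prod_{i=1}^n\E e^{-Q_N(x_i)}.$$
By Tonelli's theorem, $\E F_N(G_\theta)$ is an average of the functions in Lemma \ref{lem:gauss}, so it is log-convex in $\theta^2$. We have $0\leq F_N\leq1$ and $F_N(x)\to e^{-\lambda\|x\|^p}$ for every $x$. By bounded convergence, $\E e^{-\lambda\|G_\theta\|^p}=h(\theta^2)$ for a log-convex, and hence convex, function $h$ on the simplex.

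A permutation of the blocks $x_1,\ldots,x_n$ is an orthogonal map that preserves $\|\cdot\|$ and acts on the subspaces $H_\theta$ by permuting the coordinates of $\theta$. Thus $h$ is symmetric. If $\theta^2\preceq\phi^2$, then by \eqref{eq:rado} the vector $\theta^2$ is a convex combination of permutations of $\phi^2$, and so $h(\theta^2)\leq h(\phi^2)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{1} To see the link with \cite{LeP80} and \cite{LWZ81}, note that as $N\to\infty$ the points $s_1,\ldots,s_N$ in \eqref{eq:QN} approach a Poisson process of unit rate on $(0,\infty)$. The corresponding infinite sum is a LePage series. Stopping at finite $N$ spares us the proof that this series converges. The forms $Q_N$ may also be degenerate, but this does no harm, since the density of $G_\theta$ supplies the term $\|y\|_2^2$ that makes each $A_i$ invertible.

\subsection*{2} The fact that all $n$ blocks carry the same quasi-norm was needed only for the symmetry of $h$. Let $X_1,\ldots,X_n$ be possibly different quasi-normed spaces on $\R^m$, each isometric to a subspace of $L_p$, where $p\in(0,2]$. Choosing $R_i$ by applying Lemma \ref{lem:limit} to $X_i$, the same argument together with \eqref{eq:scale} shows that
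$$\Big|\Big\{x\in H_\theta:\ \sum_{i=1}^n\|x_i\|_{X_i}^p\leq1\Big\}\Big|$$
is log-convex in $\theta^2$. Its maximum is therefore attained at a coordinate vector.

\end{document}
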